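\documentclass[12pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\textnormal{-var}}

\title{\textbf{A short proof of local well-posedness for the incompressible Euler system with rough path advection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

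\begin{document}
\maketitle

\begin{abstract}
Crisan, Holm, Leahy and Nilssen proved that the incompressible Euler equations on the torus, with Lie advection by a geometric rough path, are locally well-posed in $H^m$ for integers $m\ge\lfloor d/2\rfloor+2$. We give an elementary proof of their theorem, with the same hypotheses, class of solutions and bounds. The a priori estimates concern only classical solutions driven by smooth paths. The $H^m$ bound and the $L^2$ stability bound both follow from one inequality for linear transport systems, which is proved along characteristics. Uniqueness is obtained by comparing a rough solution with classical ones. The same comparison shows that solutions are continuous in time with values in $H^m$, without the two extra derivatives of the advecting fields that were previously assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

One way to model the unresolved scales of an ideal fluid is to add a rapidly fluctuating field to the velocity that carries the fluid particles. Holm \cite{Hol15} derived the resulting equations from a variational principle when the fluctuations are Brownian, and Crisan, Holm, Leahy and Nilssen \cite{CHLNa} extended the derivation to geometric rough paths. For a homogeneous incompressible fluid on the torus $\T^d$, one obtains
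\begin{equation}\label{eq:intro}
\begin{cases}
\rmd u+u\cdot\nabla u\,\rmd t+(\xi_k\cdot\nabla u+u^j\nabla\xi_k^j)\,\rmd\bZ^k_t=-\rmd\nabla q_t-\rmd h_t,\\
\operatorname{div}u=0,\qquad \int_{\T^d}u=0,\qquad u|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\xi_1,\dots,\xi_K$ are divergence-free vector fields and $\bZ$ is a geometric rough path of finite $p$-variation, $2\le p<3$. The scalar $q$ and the spatially constant vector $h$ enforce the two constraints.

The main theorem of \cite{CHLN} states that \eqref{eq:intro} is locally well-posed in $H^m$ if $m\ge\lfloor d/2\rfloor+2$ and $\xi\in W^{m+2,\infty}$. Its proof starts from the system satisfied by the derivatives of the vorticity and derives a rough equation for the tensor square of that system. The remainder of this equation is controlled by the theory of unbounded rough drivers \cite{BG17,DGHT19}, and the estimate is closed by a rough Gronwall lemma. The procedure is then repeated for differences of solutions at several levels of regularity. The highest level yields time continuity in $H^m$, provided $\xi\in W^{m+4,\infty}$. We know of no other proof of the theorem in this generality.

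Several related results use Lagrangian methods. For Brownian noise, where an Eulerian theory is also available \cite{CFH19}, Flandoli and Luo \cite{FL19} and Londo\~no and Olivera \cite{LO23} construct local solutions by factoring out the flow of the noise. Pulling back an $H^m$ vector field by that flow uses $m+1$ derivatives of the flow, one more than standard rough path theory provides when $\xi\in W^{m+2,\infty}$. In two dimensions, rough flows are combined with unbounded rough drivers in \cite{RT24,GLN25} to treat bounded vorticity. For linear rough equations the method of characteristics goes back at least to \cite{CF09}; see \cite{NV26} for recent progress on the Eulerian side.

Our proof rests on the following observation. The derivatives of the vorticity, collected in one vector $F$, satisfy a transport system in which the noise enters only through the transport velocity and through multiplication by a matrix. Along a particle path, that matrix generates a linear ordinary differential equation. Its solution is bounded in terms of the rough path norm by Davie's elementary estimate \cite{Dav08}. Since the particle flow preserves volume, this bounds $|F|_{L^2}$. No flow is ever differentiated in space, so no regularity of $\xi$ is lost. Applied to an unprojected version of the difference of two solutions, the same bound gives stability in $L^2$. Stability of the classical solutions then implies uniqueness of the rough one, so that no energy estimate for rough solutions is needed.

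\medskip
\noindent\textbf{Description of results.}
Theorem \ref{thm:main} contains the local well-posedness theorem of \cite[Theorem 3.7]{CHLN}. It also gives $u\in C([0,T_*];H^m)$ for $\xi\in W^{m+2,\infty}$. The proof uses no rough integral, tensorized equation, rough Gronwall lemma or existence theorem for rough differential equations. Beyond basic analysis, it quotes only the Sobolev and Moser inequalities. Corollaries \ref{cor:approx} and \ref{cor:BKM} record the convergence of smooth approximations, the Beale--Kato--Majda criterion and global existence for $d=2$. We do not revisit the other results of \cite{CHLN}, such as the recovery of the pressure.

Most individual ingredients have precedents. The vorticity system is the one used in \cite{CHLN}. Lemmas \ref{lem:bisect} and \ref{lem:davie} are versions of arguments in \cite{Dav08}. The frequency splitting in Proposition \ref{prop:rem} is the smoothing argument of \cite{BG17,DGHT19}, in a case where it takes a few lines. The auxiliary field in Proposition \ref{prop:diff} is a variant of the impulse variable behind Weber's formula \cite{Ose89,Con01}. The deduction of uniqueness from a Lipschitz flow and a local expansion follows \cite{Dav08,BL21}. Time continuity is obtained from semicontinuity of the norm, as for the deterministic equations \cite[Chapter 3]{MB02}. Our contribution is to derive both energy estimates from Lemma \ref{lem:transport} and to reduce the theorem to estimates on classical solutions.

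\medskip
\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:results} states the results.
\item Section \ref{sec:apriori} proves three estimates for classical solutions, uniformly in the driver.
\item Section \ref{sec:lwp} deduces the theorem, and Section \ref{sec:rest} deduces the corollaries.
\item For completeness, Appendices \ref{app:davie} and \ref{app:classical} prove two known facts: Davie's bound, and local existence for a smooth driver.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation, function spaces, and inequalities}

Throughout, $d\ge2$, $p\in[2,3)$, and $m$ is an integer with $m\ge m_*:=\lfloor d/2\rfloor+2$. In particular, $m\ge3$ and $m>d/2+1$. Repeated indices are summed. We give $\T^d=\R^d/(2\pi\ZZ)^d$ its normalized measure and set
\[
|f|_{H^s}^2=\sum_{\kappa\in\ZZ^d}\langle\kappa\rangle^{2s}|\hat f(\kappa)|^2,\qquad\langle\kappa\rangle^2=1+|\kappa|^2.
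\]
A subscript $\sigma$ denotes divergence-free vector fields and a ring denotes mean zero. The orthogonal projection $P:H^s\to\mathring H^s_\sigma$ annihilates gradients and constants. For a family $\xi=(\xi_k)$ we put $|\xi|_{W^{j,\infty}}=\sum_k|\xi_k|_{W^{j,\infty}}$.

For $\lambda>0$, let $\Pi_\lambda$ be the projection onto the frequencies $\langle\kappa\rangle\le\lambda$. For $j\ge0$,
\begin{equation}\label{eq:freq}
|\Pi_\lambda f|_{H^{s+j}}\le\lambda^j|f|_{H^s},\qquad|(1-\Pi_\lambda)f|_{H^s}\le\lambda^{-j}|f|_{H^{s+j}}.
\end{equation}
We use the Moser inequality \cite[Chapter 13, \S3]{Tay11},
\begin{equation}\label{eq:moser}
|\partial^\beta f\,\partial^\gamma g|_{L^2}\lesssim|f|_{L^\infty}|g|_{H^j}+|f|_{H^j}|g|_{L^\infty},\qquad|\beta|+|\gamma|\le j,
\end{equation}
and the Poincar\'e and Sobolev inequalities $|u|_{L^\infty}\lesssim|\nabla u|_{L^\infty}\lesssim|u|_{H^s}$, valid for $u$ of mean zero and $s>d/2+1$. They show that $B(u):=P(u\cdot\nabla u)$ satisfies
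\begin{equation}\label{eq:B}
|B(u)|_{H^{m-1}}\lesssim|u|_{H^m}^2,\qquad|B(u)-B(v)|_{L^2}\lesssim(|u|_{H^m}+|v|_{H^m})|u-v|_{H^1}.
\end{equation}

\subsubsection{The vorticity and the Lie derivative}

We identify vector fields with one-forms. For a one-form $a$, a two-form $\omega$ and a vector field $v$, let
\begin{gather*}
(\bd a)_{ij}=\partial_ia_j-\partial_ja_i,\qquad(\iota_v\omega)_j=v^l\omega_{lj},\qquad(\Lie_va)_i=v\cdot\nabla a_i+a_l\partial_iv^l,\\
(\Lie_v\omega)_{ij}=v\cdot\nabla\omega_{ij}+\omega_{lj}\partial_iv^l+\omega_{il}\partial_jv^l,\qquad|\omega|^2=\sum_{i<j}|\omega_{ij}|^2.
\end{gather*}
Then $\bd Pa=\bd a$, and Cartan's formula gives
\begin{equation}\label{eq:cartan}
\bd\Lie_va=\Lie_v\bd a=\bd(\iota_v\bd a).
\end{equation}
If $u\in\mathring H^m_\sigma$, then $|\widehat{\bd u}(\kappa)|=|\kappa||\hat u(\kappa)|$. In particular, $u$ is determined by $\bd u$. Define $c_\alpha>0$ by $\sum_{j=0}^{m-1}\langle\kappa\rangle^{2j}=\sum_{|\alpha|\le m-1}c_\alpha^2\kappa^{2\alpha}$. Multiplying this identity by $|\kappa|^2$ shows that
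\begin{equation}\label{eq:norm}
\|u\|_m^2:=\sum_{|\alpha|\le m-1}c_\alpha^2|\partial^\alpha\bd u|_{L^2}^2=|u|_{H^m}^2-|u|_{L^2}^2.
\end{equation}
Since $\langle\kappa\rangle^{2m}\ge8$ for $\kappa\ne0$, this is a Hilbert norm on $\mathring H^m_\sigma$ with
\begin{equation}\label{eq:equiv}
\|u\|_m\le|u|_{H^m}\le\sqrt{8/7}\,\|u\|_m.
\end{equation}

\subsection{Geometric rough paths and a bisection lemma}

For a compact interval $I$, let $|I|$ be its length and $\Delta_I=\{(s,t)\in I^2:s\le t\}$. We write $\delta y_{st}=y_t-y_s$ for a path and $\delta\rho_{s\theta t}=\rho_{st}-\rho_{s\theta}-\rho_{\theta t}$ for a map on $\Delta_I$. For $r>0$, the $r$-variation is defined by $|\rho|^r_{r\var;I}=\sup\sum_i|\rho_{t_it_{i+1}}|^r$, where the supremum runs over the partitions of $I$. The space $C^{p\var}$ consists of the continuous paths $y$ for which $\delta y$ has finite $p$-variation. A \emph{control} is a continuous map $\chi:\Delta_I\to[0,\infty)$ that vanishes on the diagonal and satisfies $\chi(s,\theta)+\chi(\theta,t)\le\chi(s,t)$. We also write $\chi(J)$ for $\chi(s,t)$ when $J=[s,t]$.

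The lift of a smooth path $z$ in $\R^K$ is given by $Z_{st}=\delta z_{st}$ and $\ZZ^{lk}_{st}=\int_s^tZ^l_{sr}\dot z^k_r\,\rmd r$. It satisfies Chen's relations
\begin{equation}\label{eq:chen}
\delta Z_{s\theta t}=0,\qquad\delta\ZZ^{lk}_{s\theta t}=Z^l_{s\theta}Z^k_{\theta t}.
\end{equation}
A pair $\bZ=(Z,\ZZ)$ is a \emph{geometric $p$-rough path} on $\R_+$ if, for every $T>0$, there are smooth paths $z^n$ whose lifts $\bZ^n$ satisfy
\begin{equation}\label{eq:geom}
|Z^n-Z|_{p\var;[0,T]}+|\ZZ^n-\ZZ|_{p/2\var;[0,T]}\to0;
\end{equation}
see \cite{FV10}. We set
\[
\varpi_\bZ(s,t)=|Z|^p_{p\var;[s,t]}+|\ZZ|^{p/2}_{p/2\var;[s,t]}.
\]
By the triangle inequality, \eqref{eq:geom} implies $\varpi_{\bZ^n}\to\varpi_\bZ$ uniformly on $\Delta_{[0,T]}$. The function $\varpi_\bZ$ is a control: superadditivity is clear, and each $\varpi_{\bZ^n}$ is Lipschitz. It is at most twice any control that dominates both $|Z_{st}|^p$ and $|\ZZ_{st}|^{p/2}$. Using another such control, as in \cite{CHLN}, therefore only doubles the constants in Theorem \ref{thm:main}.

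\begin{lemma}[Bisection]\label{lem:bisect}
Let $\chi$ be a control that is positive off the diagonal. Let $\rho$ map $\Delta_I$ to a normed space, and assume that $N:=\sup_{s<t}|\rho_{st}|/\chi(s,t)^{3/p}$ is finite. If $|\delta\rho_{s\theta t}|\le\Gamma\chi(s,t)^{3/p}$ whenever $s<\theta<t$, then $N\le\Gamma/(1-2^{1-3/p})$.
\end{lemma}

\begin{proof}
Given $s<t$, choose $\theta$ with $\chi(s,\theta)=\chi(\theta,t)$. Both numbers are at most $\chi(s,t)/2$, so $|\rho_{st}|\le(2^{1-3/p}N+\Gamma)\chi(s,t)^{3/p}$. Take the supremum.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Formulation of the equation}

Fix a geometric $p$-rough path $\bZ$ and $\xi\in(W^{m+2,\infty}_\sigma)^K$. Put $A_k=-P\Lie_{\xi_k}$; this operator is denoted by $P\mbox{\pounds}^*_{\xi_k}$ in \cite{CHLN}. The projection of \eqref{eq:intro} is
\begin{equation}\label{eq:RE}
\rmd u+B(u)\,\rmd t=A_ku\,\rmd\bZ^k_t.\tag{RE}
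\end{equation}
The operator $A_k$ maps $H^j$ to $H^{j-1}$ with norm $\lesssim|\xi_k|_{W^{j,\infty}}$ for $j\ge1$. Hence $A^1_{st}:=Z^k_{st}A_k$ and $A^2_{st}:=\ZZ^{lk}_{st}A_kA_l$ satisfy
\begin{equation}\label{eq:A}
|A^i_{st}f|_{H^{j-i}}\lesssim|\xi|_{W^{m,\infty}}^i\,\varpi_\bZ(s,t)^{i/p}|f|_{H^j},\qquad i\in\{1,2\},\quad i\le j\le m.
\end{equation}
The following notion of solution is that of \cite[Definition 3.1]{CHLN}.

\begin{definition}[$H^m$-solution]\label{def:sol}
A bounded path $u:[0,T]\to\mathring H^m_\sigma$ is an $H^m$-solution of \eqref{eq:RE} if the remainder
\begin{equation}\label{eq:rem}
u^\natural_{st}:=\delta u_{st}+\int_s^tB(u_r)\,\rmd r-A^1_{st}u_s-A^2_{st}u_s
\end{equation}
is continuous from $\Delta_{[0,T]}$ to $H^{m-3}$, and $[0,T]$ is a countable union of closed intervals $I_j$ on each of which $u^\natural$ has finite $p/3$-variation in $H^{m-3}$.
\end{definition}

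Suppose that $\xi$ is smooth and that $\bZ$ is the lift of a smooth path $z$. A \emph{classical solution} on $I$ is a field $u\in C^\infty(I\times\T^d)$, with $u_t\in\mathring C^\infty_\sigma$, such that $\partial_tu+B(u)=\dot z^kA_ku$. Since $B(u)=P\Lie_uu$, formula \eqref{eq:cartan} shows that its vorticity $\omega=\bd u$ satisfies
\begin{equation}\label{eq:vort}
\partial_t\omega+\Lie_u\omega+\dot z^k\Lie_{\xi_k}\omega=0.
\end{equation}

\subsection{Statement of the results}

\begin{theorem}[Local well-posedness]\label{thm:main}
Let $u_0\in\mathring H^m_\sigma$ and $\xi\in(W^{m+2,\infty}_\sigma)^K$. There are constants $C_1=C_1(p,d,|\xi|_{W^{m_*+2,\infty}})$ and $C_2=C_2(p,d,m,|\xi|_{W^{m+2,\infty}})$, increasing in their last arguments, with the following property. If $T_*>0$ and
\begin{equation}\label{eq:time}
e^{C_1(1+\varpi_\bZ(0,T_*))}T_*<|u_0|_{H^{m_*}}^{-1},
\end{equation}
then \eqref{eq:RE} has exactly one $H^m$-solution on $[0,T_*]$ starting from $u_0$. This solution belongs to $C([0,T_*];\mathring H^m_\sigma)\cap C^{p\var}([0,T_*];\mathring H^{m-1}_\sigma)$ and satisfies
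\begin{align}
\sup_{t\le T_*}|u_t|_{H^{m_*}}&\le\frac{e^{C_1(1+\varpi_\bZ(0,T_*))}}{|u_0|_{H^{m_*}}^{-1}-e^{C_1(1+\varpi_\bZ(0,T_*))}T_*},\label{eq:low}\\
\sup_{t\le T_*}|u_t|_{H^m}&\le\sqrt2\exp\Big(C_2\Big(\int_0^{T_*}|\nabla u_r|_{L^\infty}\,\rmd r+\varpi_\bZ(0,T_*)\Big)\Big)|u_0|_{H^m}.\label{eq:high}
\end{align}
\end{theorem}

Given $T>0$, choose $z^n$ as in \eqref{eq:geom}, and let $\xi^n$ be the convolution of $\xi$ with a standard nonnegative mollifier at scale $1/n$. The fields $\xi^n_k$ are smooth and divergence-free, $\xi^n\to\xi$ in $W^{m+1,\infty}$, and $|\xi^n|_{W^{j,\infty}}\le|\xi|_{W^{j,\infty}}$ for $j\le m+2$. We write (RE$_n$) for the equation with data $(\xi^n,z^n)$, and $u^n$ for its classical solution with $u^n_0=\Pi_nu_0$.

\begin{corollary}[Smooth approximation]\label{cor:approx}
Let $u$ be an $H^m$-solution on an arbitrary interval $[0,T]$. For large $n$, the solution $u^n$ exists on $[0,T]$, and $u^n\to u$ in $C([0,T];H^s)$ for every $s<m$. Moreover, \eqref{eq:high} holds with $T$ in place of $T_*$.
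\end{corollary}

\begin{corollary}[Blow-up criterion and global existence in $2d$]\label{cor:BKM}
The solution in Theorem \ref{thm:main} extends uniquely to a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\int_0^{T_{\max}}|\bd u_t|_{L^\infty}\,\rmd t=\infty$. If $d=2$, then every $L^q$ norm of the vorticity, $1\le q\le\infty$, is conserved, and $T_{\max}=\infty$.
\end{corollary}

\section{A priori estimates}\label{sec:apriori}

In this section $I$ is a compact interval, $\xi$ and $z$ are smooth, and $\varpi$ is the control of the lift of $z$. Unless stated otherwise, constants depend only on $p$, $d$, $m$ and an upper bound for $|\xi|_{W^{m+2,\infty}}$. They may be taken increasing in that bound.

\subsection{Remainder estimates}

\begin{proposition}[Remainder estimates]\label{prop:rem}
Let $u$ be a classical solution on $I\subset[0,T]$ with $\sup_I|u|_{H^m}\le R$, and let $\chi(s,t)=\varpi(s,t)+t-s$. There is a constant $C$, depending also on $R$ and $T$, such that
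\[
|u^\natural_{st}|_{H^{m-3}}\le C\chi(s,t)^{3/p},\qquad|\delta u_{st}|_{H^{m-1}}\le C\chi(s,t)^{1/p},\qquad(s,t)\in\Delta_I.
\]
\end{proposition}

\begin{proof}
By smoothness, $|u^\natural_{st}|_{H^{m-3}}=O(|t-s|^2)$. Thus $N:=\sup_{s<t}|u^\natural_{st}|_{H^{m-3}}/\chi(s,t)^{3/p}$ is finite. Fix $s<t$ and $\eps\in(0,1]$, and put $\eta=\chi(s,t)^{1/p}$ and $\lambda=\eps/\eta$. The constants below do not depend on $\eps$. Consider
\[
u^\sharp_{st}:=\delta u_{st}-A^1_{st}u_s=-\int_s^tB(u_r)\,\rmd r+A^2_{st}u_s+u^\natural_{st}.
\]
We estimate $(1-\Pi_\lambda)u^\sharp_{st}$ with the first expression and $\Pi_\lambda u^\sharp_{st}$ with the second. By \eqref{eq:freq}, \eqref{eq:B}, \eqref{eq:A} and $t-s\le T^{1-2/p}\eta^2$,
\[
|u^\sharp_{st}|_{H^{m-2}}\le C(\lambda^{-2}+\lambda^{-1}\eta)+C\eta^2+\lambda N\eta^3\le(C\eps^{-2}+\eps N)\eta^2.
\]
Splitting $\delta u_{st}=A^1_{st}u_s+u^\sharp_{st}$ at the same frequency gives
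\begin{equation}\label{eq:incr}
|\delta u_{st}|_{H^{m-1}}\le2R\lambda^{-1}+C\eta+\lambda|u^\sharp_{st}|_{H^{m-2}}\le(C\eps^{-2}+\eps N)\eta.
\end{equation}
Chen's relations \eqref{eq:chen} imply $\delta u^\natural_{s\theta t}=A^1_{\theta t}u^\sharp_{s\theta}+A^2_{\theta t}\delta u_{s\theta}$. By \eqref{eq:A} and the last two bounds on $[s,\theta]$,
\[
|\delta u^\natural_{s\theta t}|_{H^{m-3}}\le C(\eps^{-2}+\eps N)\eta^3.
\]
Lemma \ref{lem:bisect} yields $N\le C(\eps^{-2}+\eps N)$. Choosing $\eps$ with $C\eps\le1/2$ bounds $N$, and \eqref{eq:incr} gives the second assertion.
\end{proof}

\subsection{Solution estimates}

The next lemma is the source of both energy estimates.

\begin{lemma}[Transport estimate]\label{lem:transport}
Let $V$ be a finite-dimensional Euclidean space. Let $\nu_k:\T^d\to\operatorname{End}(V)$ be smooth, with $|\xi|_{W^{2,\infty}}+|\nu|_{W^{2,\infty}}\le\Lambda$, and let $b$ be a smooth divergence-free field on $I\times\T^d$. Suppose that the smooth functions $F,G:I\times\T^d\to V$ and the continuous function $g:I\to[0,\infty)$ satisfy
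\[
\partial_tF+(b+\dot z^k\xi_k)\cdot\nabla F+\dot z^k\nu_kF=G,\qquad|b_t|_{L^\infty}\le g_t,\qquad|G_t|_{L^2}\le g_t|F_t|_{L^2}.
\]
Put $\chi=\varpi(I)+\int_Ig$. There is a constant $C=C(p,d,\dim V,\Lambda)$ such that
\[
|F_t|_{L^2}\le e^{C(\chi+\chi^{1/p})}|F_s|_{L^2}\qquad\text{for all }s,t\in I.
\]
\end{lemma}

\begin{proof}
We may assume $g>0$, by adding a constant to $g$ and letting it tend to zero at the end. It suffices to take $I=[s,t]$ and to bound each of $|F_s|_{L^2}$ and $|F_t|_{L^2}$ by the other. For $x\in\T^d$, solve the ordinary differential equations
\[
\dot X_r=b_r(X_r)+\dot z^k_r\xi_k(X_r),\quad X_s=x,\qquad\dot M_r=-\dot z_r^k\nu_k(X_r)M_r,\quad M_s=\mathrm{Id}_V.
\]
Each map $x\mapsto X_r(x)$ is a volume-preserving diffeomorphism.

We claim that there is $\chi_0=\chi_0(p,d,\dim V,\Lambda)\in(0,1]$ such that, in operator norm,
\begin{equation}\label{eq:M}
|M_r(x)-\mathrm{Id}_V|\le C\chi^{1/p}\le\tfrac12\qquad\text{for all $r$ and $x$, if }\chi\le\chi_0.
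\end{equation}
Fix a cutoff $\vartheta\in C_c^\infty(V)$ equal to one on the ball of radius two. Let $e_r$ solve $\dot e_r=-\dot z_r^k\vartheta(e_r)\nu_k(X_r)e_r$, where $e_s$ is a unit vector. Apply Lemma \ref{lem:davie} to the path $(X_r,e_r)$ in $\R^d\times V$, with the vector fields
\[
f_k(x,e)=\big(\xi_k(x),-\vartheta(e)\nu_k(x)e\big),\qquad|f|_{W^{2,\infty}}\lesssim\Lambda.
\]
For small $\chi_0$ it gives $|e_r-e_s|\le C\chi^{1/p}\le1/2$. The cutoff is therefore equal to one along the path, so $e_r=M_re_s$. This proves \eqref{eq:M}.

Assume $\chi\le\chi_0$ and put $\tilde F_r=M_r^{-1}(F_r\circ X_r)$. Then $\partial_r\tilde F_r=M_r^{-1}(G_r\circ X_r)$, an equation in which $\dot z$ does not appear. By \eqref{eq:M} and preservation of volume,
\[
|\partial_r\tilde F_r|_{L^2}\le2g_r|F_r|_{L^2}\le3g_r|\tilde F_r|_{L^2}.
\]
Gronwall's inequality, forward and backward in time, gives $e^{-3\chi}|F_s|_{L^2}\le|\tilde F_t|_{L^2}\le e^{3\chi}|F_s|_{L^2}$. Using \eqref{eq:M} once more, together with $\chi\le\chi^{1/p}$, we find
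\[
e^{-C\chi^{1/p}}|F_s|_{L^2}\le|F_t|_{L^2}\le e^{C\chi^{1/p}}|F_s|_{L^2}.
\]
In general, cut $I$ into consecutive intervals on which the control $\varpi+\int g$ equals $\chi_0$, and a final interval on which it is at most $\min(\chi_0,\chi)$. By superadditivity there are at most $\chi/\chi_0$ intervals of the first kind. Multiplying the estimates completes the proof.
\end{proof}

\begin{proposition}[Solution estimates]\label{prop:sol}
\leavevmode
\begin{enumerate}
\item[(i)] Let $u$ be a classical solution on $I$, and put $\chi=\varpi(I)+\int_I|\nabla u_r|_{L^\infty}\,\rmd r$. For all $s,t\in I$,
\begin{align}
\|u_t\|_m&\le e^{C(\chi+\chi^{1/p})}\|u_s\|_m,\label{eq:sharp}\\
|u_t|_{H^m}&\le\sqrt2\,e^{C_2\chi}|u_s|_{H^m}.\label{eq:growth}
\end{align}
\item[(ii)] There is a constant $C_1$, depending only on $p$, $d$ and an upper bound for $|\xi|_{W^{m_*+2,\infty}}$, with the following property. Put $E=e^{C_1(1+\varpi(I))}$. If $s\in I$, $v\in\mathring C^\infty_\sigma$ and $E|I||v|_{H^{m_*}}<1$, then there is a classical solution on $I$ with $u_s=v$ and
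\begin{equation}\label{eq:life}
\sup_I|u|_{H^{m_*}}\le\frac{E|v|_{H^{m_*}}}{1-E|I||v|_{H^{m_*}}}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\omega=\bd u$ and $F=(c_\alpha\partial^\alpha\omega)_{|\alpha|\le m-1}$, so that $|F|_{L^2}=\|u\|_m$ by \eqref{eq:norm}. For any smooth field $v$, Leibniz's rule expresses the components of
\[
\partial^\alpha\Lie_v\omega-v\cdot\nabla\partial^\alpha\omega
\]
as fixed linear combinations of products of components of $\partial^\beta\nabla v$ and $\partial^\gamma\omega$, with $|\beta|+|\gamma|=|\alpha|\le m-1$. For $v=\xi_k$, these expressions, multiplied by $c_\alpha$, form a vector $\nu_kF$. The matrix $\nu_k$ is linear in the derivatives of $\xi_k$ of order at most $m$, so $|\nu|_{W^{2,\infty}}\lesssim|\xi|_{W^{m+2,\infty}}$. For $v=u$, their $L^2$ norms are at most $C|\nabla u|_{L^\infty}\|u\|_m$, by \eqref{eq:moser} and \eqref{eq:equiv}.

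Differentiating \eqref{eq:vort} thus shows that $F$ satisfies the hypotheses of Lemma \ref{lem:transport} with $b=u$ and $g=C|\nabla u|_{L^\infty}$. This proves \eqref{eq:sharp}. Estimate \eqref{eq:growth} follows from \eqref{eq:equiv} and Young's inequality in the form $C\chi^{1/p}\le\log\sqrt{7/4}+C'\chi$.

(ii) We may assume $v\ne0$. Take a classical solution with $u_s=v$ on a subinterval of $I$. Apply \eqref{eq:growth} with $m=m_*$ on the interval between $s$ and $t$. By Sobolev's inequality, there is $C_1\ge1$ such that
\[
|u_t|_{H^{m_*}}\le Y_t:=Y_s\exp\Big(C_1\Big|\int_s^t|u_r|_{H^{m_*}}\,\rmd r\Big|\Big),\qquad Y_s:=\sqrt2\,e^{C_1\varpi(I)}|v|_{H^{m_*}}.
\]
For $t\ne s$ we have $|\dot Y_t|\le C_1Y_t^2$, whence $1/Y_t\ge1/Y_s-C_1|I|$. Since $\sqrt2\,C_1\le e^{C_1}$, we have $Y_s\le C_1Y_s\le E|v|_{H^{m_*}}$. This gives the bound \eqref{eq:life} on the subinterval. With this a priori bound, finitely many applications of Lemma \ref{lem:classical} produce a solution on all of $I$. The pieces join smoothly because the equation determines all time derivatives.
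\end{proof}

\subsection{Difference estimates}

\begin{proposition}[Stability in $L^2$]\label{prop:diff}
Let $u$ and $v$ be classical solutions on $I$ with $|\nabla u|_{L^\infty},|\nabla v|_{L^\infty}\le R$. There is a constant $L$, depending also on an upper bound for $\varpi(I)+R|I|$, such that
\[
|u_t-v_t|_{L^2}\le L|u_s-v_s|_{L^2}\qquad\text{for all }s,t\in I.
\]
In particular, a classical solution is determined by its value at one time.
\end{proposition}

\begin{proof}
Put $w=u-v$ and $U=u+\dot z^k\xi_k$. By \eqref{eq:vort} and \eqref{eq:cartan},
\begin{equation}\label{eq:dw}
(\partial_t+\Lie_U)\bd w=-\Lie_w\bd v=-\bd(\iota_w\bd v).
\end{equation}
Let $a$ be the smooth one-form on $I\times\T^d$ obtained by solving, along characteristics, the linear equation
\[
(\partial_t+\Lie_U)a=-\iota_w\bd v,\qquad a_s=w_s.
\]
Then $\bd a$ solves the linear transport equation \eqref{eq:dw} and agrees with $\bd w$ at time $s$. Hence $\bd a=\bd w$ on $I$. It follows that $w=Pa$, and so $|w|_{L^2}\le|a|_{L^2}$.

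Now apply Lemma \ref{lem:transport} with
\[
F=a,\qquad b=u,\qquad(\nu_ka)_i=a_l\partial_i\xi_k^l,\qquad G_i=-a_l\partial_iu^l-(\iota_w\bd v)_i.
\]
We may take $g=CR$, because $|G|_{L^2}\lesssim R(|a|_{L^2}+|w|_{L^2})\le2R|a|_{L^2}$. We obtain $|w_t|_{L^2}\le|a_t|_{L^2}\le L|w_s|_{L^2}$.
\end{proof}

\section{Local well-posedness (Proof of Theorem \ref{thm:main})}\label{sec:lwp}

We return to the data $(\xi,\bZ)$ and their approximations $(\xi^n,z^n)$ on an interval $[0,T]$. The constants of Section \ref{sec:apriori} are uniform in $n$, and we take $C_1$ and $C_2$ from Proposition \ref{prop:sol}. Remainders of classical solutions of (RE$_n$) are formed with the operators $A^{n,1}$ and $A^{n,2}$ associated with $(\xi^n,z^n)$. Let
\[
\chi_n(s,t)=\varpi_{\bZ^n}(s,t)+t-s,\qquad\chi(s,t)=\varpi_\bZ(s,t)+t-s.
\]
Then $\chi_n\to\chi$ uniformly. Since $\xi^n\to\xi$ in $W^{2,\infty}$, we also have, for fixed $s\le t$,
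\begin{equation}\label{eq:Aconv}
f^n\to f\text{ in }H^2\quad\Longrightarrow\quad(A^{n,1}_{st}+A^{n,2}_{st})f^n\to(A^1_{st}+A^2_{st})f\text{ in }L^2.
\end{equation}

\subsection{Existence}

Take $T=T_*$. The inequality \eqref{eq:time} is strict, so Proposition \ref{prop:sol}(ii) provides $u^n$ on $[0,T_*]$ for all large $n$, with a uniform bound in $H^{m_*}$. By \eqref{eq:growth}, the sequence is uniformly bounded in $H^m$. Proposition \ref{prop:rem} then gives
\begin{equation}\label{eq:unif}
|u^{n,\natural}_{st}|_{H^{m-3}}\le C\chi_n(s,t)^{3/p},\qquad|\delta u^n_{st}|_{H^{m-1}}\le C\chi_n(s,t)^{1/p}.
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T_*];H^{m-1})$ to a path $u$ that starts from $u_0$ and is bounded in $\mathring H^m_\sigma$. By interpolation, $\nabla u^n\to\nabla u$ uniformly along this subsequence. Lower semicontinuity of the norms turns \eqref{eq:life} and \eqref{eq:growth} into \eqref{eq:low} and \eqref{eq:high}.

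Since $m-1\ge2$, \eqref{eq:B} and \eqref{eq:Aconv} show that $u^{n,\natural}_{st}\to u^\natural_{st}$ in $L^2$. Thus \eqref{eq:unif} holds for $u$, with $\chi$ in place of $\chi_n$. As $\chi$ is a control, $u$ has finite $p$-variation in $H^{m-1}$ and $u^\natural$ has finite $p/3$-variation in $H^{m-3}$. Continuity of $u^\natural$ in $H^{m-3}$ follows from \eqref{eq:rem} and the continuity of $u$ in $H^{m-1}$. Hence $u$ is an $H^m$-solution.

\subsection{Uniqueness and continuity in time}

Now let $u$ be any $H^m$-solution on any interval $[0,T]$. By \eqref{eq:rem}, $u$ is continuous in $L^2$. Being bounded in $H^m$, it is uniformly continuous in $H^1$ and weakly continuous in $H^m$.

Choose $R>\sup_{[0,T]}|u|_{H^m}$ and define $\tau$ by
\begin{equation}\label{eq:tau}
e^{C_1(2+\varpi_\bZ(0,T))}\tau R=\tfrac12.
\end{equation}
We consider only $n$ so large that $\varpi_{\bZ^n}(0,T)\le1+\varpi_\bZ(0,T)$. Let $I\subset[0,T]$ be a compact interval with $|I|\le\tau$. By Proposition \ref{prop:sol}, every datum in $\mathring C^\infty_\sigma$ of $H^m$ norm at most $R$, prescribed at any time in $I$, gives a classical solution of (RE$_n$) on all of $I$. These solutions are bounded in $H^m$ independently of $n$, the datum and the initial time. Propositions \ref{prop:rem} and \ref{prop:diff} therefore apply to them with uniform constants.

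For $s\in I$, let $v^{n,s}$ be the classical solution of (RE$_n$) on $I$ with $v^{n,s}_s=\Pi_nu_s$.

\begin{lemma}[Comparison with classical solutions]\label{lem:compare}
For all $s,t\in I$, we have $v^{n,s}_t\to u_t$ in $L^2$.
\end{lemma}

\begin{proof}
Define a pseudometric on $I$ by
\[
D(s,t)=\limsup_{n\to\infty}\,\sup_{r\in I}|v^{n,s}_r-v^{n,t}_r|_{L^2}.
\]
Since $v^{n,t}_t\to u_t$, it suffices to show that $D=0$. Let $s<t$. By Proposition \ref{prop:diff},
\[
D(s,t)\le L\limsup_{n\to\infty}|v^{n,s}_t-u_t|_{L^2}.
\]
Subtract the expansions \eqref{eq:rem} of $v^{n,s}$ and $u$ on $[s,t]$. The terms evaluated at time $s$ cancel in the limit, by \eqref{eq:Aconv}. The remainder of $v^{n,s}$ is at most $C\chi_n(s,t)^{3/p}$ in $L^2$, by Proposition \ref{prop:rem}. For $r\in[s,t]$, the same proposition and \eqref{eq:B} give
\[
|B(v^{n,s}_r)-B(u_r)|_{L^2}\le C\big(\chi_n(s,t)^{1/p}+|\Pi_nu_s-u_s|_{H^1}+|u_s-u_r|_{H^1}\big).
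\]
Consequently,
\[
D(s,t)\le C\Big(|u^\natural_{st}|_{L^2}+\chi(s,t)^{3/p}+(t-s)\Big(\chi(s,t)^{1/p}+\sup_{s\le r\le t}|u_s-u_r|_{H^1}\Big)\Big).
\]
Because $3/p>1$ and $u$ is uniformly continuous in $H^1$, there is a nondecreasing function $\mu$ with $\mu(0+)=0$ such that
\begin{equation}\label{eq:D}
D(s,t)\le C|u^\natural_{st}|_{L^2}+\chi(s,t)\,\mu(t-s).
\end{equation}

Suppose that $[s,t]$ lies in one of the intervals $I_j$ of Definition \ref{def:sol}. Sum \eqref{eq:D} over a partition $(t_i)$ of $[s,t]$ of mesh $h$. The triangle inequality gives
\[
D(s,t)\le C\max_i|u^\natural_{t_it_{i+1}}|_{L^2}^{1-p/3}\sum_i|u^\natural_{t_it_{i+1}}|_{L^2}^{p/3}+\chi(s,t)\mu(h),
\]
and the right-hand side tends to zero with $h$. Thus $D(s,t)=0$.

Finally, fix $s\in I$. The function $t\mapsto D(s,t)$ is continuous on $I$ by \eqref{eq:D}, and it is constant on each $I\cap I_j$. Its range is therefore a countable interval, so it is identically equal to $D(s,s)=0$.
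\end{proof}

\noindent\emph{Uniqueness.}
Given two $H^m$-solutions, choose the same $R$ for both. If they agree at time $s$, they define the same sequence $v^{n,s}$. By Lemma \ref{lem:compare}, they agree on $[s,\min(s+\tau,T)]$. Finitely many such steps cover $[0,T]$.

\medskip
\noindent\emph{Continuity in $H^m$.}
Let $s,t\in[0,T]$ with $|t-s|\le\tau$, in either order, and let $I$ be the interval between them. Apply \eqref{eq:sharp} to $v^{n,s}$. By Lemma \ref{lem:compare} and lower semicontinuity,
\[
\|u_t\|_m\le\liminf_{n\to\infty}\|v^{n,s}_t\|_m\le e^{C(\chi(I)+\chi(I)^{1/p})}\|u_s\|_m,
\]
where $C$ does not depend on $s$ or $t$. Hence $\limsup_{t\to s}\|u_t\|_m\le\|u_s\|_m$. Since $u$ is weakly continuous and $\|\cdot\|_m$ is a Hilbert norm, $u_t\to u_s$ in $H^m$ as $t\to s$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of the remaining results}\label{sec:rest}

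\subsection{Smooth approximation (Proof of Corollary \ref{cor:approx})}

Let $R_0$ be the right-hand side of \eqref{eq:high} with $T$ in place of $T_*$. Choose $R>\max(R_0,\sup|u|_{H^m})$, and define $\tau$ by \eqref{eq:tau}. Suppose that, for some $s\in[0,T)$ and all large $n$, the solutions $u^n$ exist on $[0,s]$ and are uniformly bounded in $H^m$, and that $u^n_t\to u_t$ in $L^2$ for each $t\le s$. This is true for $s=0$.

By interpolation and dominated convergence, $\int_0^s|\nabla u^n_r|_{L^\infty}\,\rmd r\to\int_0^s|\nabla u_r|_{L^\infty}\,\rmd r$. Thus \eqref{eq:growth} gives $|u^n_s|_{H^m}\le R$ for large $n$. It follows that $u^n$ extends to $I=[s,\min(s+\tau,T)]$ with a uniform $H^m$ bound. By Proposition \ref{prop:diff},
\[
\sup_{t\in I}|u^n_t-v^{n,s}_t|_{L^2}\le L|u^n_s-\Pi_nu_s|_{L^2}\to0,
\]
so Lemma \ref{lem:compare} gives $u^n_t\to u_t$ on $I$. After finitely many steps we reach $T$. Proposition \ref{prop:rem} provides equicontinuity, so the convergence is uniform in time. Interpolation gives convergence in every Sobolev norm below $H^m$, and passing to the limit in \eqref{eq:growth} gives \eqref{eq:high}. \qed

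\subsection{Blow-up criterion and global existence (Proof of Corollary \ref{cor:BKM})}

Theorem \ref{thm:main} applies at any initial time, and solutions on adjacent intervals that agree at the common endpoint concatenate to a solution in the sense of Definition \ref{def:sol}. By uniqueness there is a maximal solution. If $T_{\max}<\infty$, then $|u_t|_{H^m}$ is unbounded. Otherwise \eqref{eq:time}, applied close to $T_{\max}$, would extend the solution beyond that time.

We use the logarithmic inequality of Beale, Kato and Majda \cite{BKM84}, in the form
\[
|\nabla u|_{L^\infty}\le C\big(1+|\bd u|_{L^\infty}\log(e+|u|_{H^m})\big),\qquad u\in\mathring H^m_\sigma.
\]
It follows by bounding each of the first $C\log(e+|u|_{H^m})$ Littlewood--Paley blocks of $\nabla u$ by $C|\bd u|_{L^\infty}$, and the remaining ones by Sobolev's inequality. Put $y_t=\log(e+|u_t|_{H^m})$. By Corollary \ref{cor:approx}, estimate \eqref{eq:high} holds on $[0,t]$ for every $t<T_{\max}$, so
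\[
y_t\le y_0+C\big(1+t+\varpi_\bZ(0,t)\big)+C\int_0^t|\bd u_r|_{L^\infty}\,y_r\,\rmd r.
\]
If both $T_{\max}$ and $\int_0^{T_{\max}}|\bd u_r|_{L^\infty}\,\rmd r$ were finite, Gronwall's inequality would bound $y$, a contradiction.

If $d=2$, then \eqref{eq:vort} says that the scalar $(\bd u^n)_{12}$ is transported by a smooth divergence-free field. Its $L^q$ norms are therefore constant. By Corollary \ref{cor:approx}, $\bd u^n\to\bd u$ uniformly on $[0,T]\times\T^2$ for each $T<T_{\max}$, so the same holds for $\bd u$. The case $q=\infty$ and the criterion just proved give $T_{\max}=\infty$. \qed

\appendix

\section{Davie's bound for ordinary differential equations}\label{app:davie}

\begin{lemma}\label{lem:davie}
Let $z$ be a smooth path on a compact interval $I$, and let $\varpi$ be the control of its lift. Let $f_k$ be smooth vector fields on $\R^\ell$ with $|f|_{W^{2,\infty}}\le\Lambda$. Suppose that $y\in C^1(I;\R^\ell)$ satisfies $|\dot y_t-f_k(y_t)\dot z^k_t|\le g_t$, where $g$ is continuous and positive. Put $\chi(s,t)=\varpi(s,t)+\int_s^tg$. There are positive constants $\chi_0$ and $C$, depending only on $p$, $\ell$ and $\Lambda$, such that if $\chi(I)\le\chi_0$, then
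\[
|\delta y_{st}|\le C\chi(s,t)^{1/p},\qquad(s,t)\in\Delta_I.
\]
\end{lemma}

\begin{proof}
Let $f_{lk}=(f_l\cdot\nabla)f_k$ and
\[
y^\natural_{st}=\int_s^tf_k(y_r)\dot z^k_r\,\rmd r-f_k(y_s)Z^k_{st}-f_{lk}(y_s)\ZZ^{lk}_{st}.
\]
This is $O(|t-s|^2)$, while $\chi(s,t)\ge(t-s)\min g$. Hence $N:=\sup_{s<t}|y^\natural_{st}|/\chi(s,t)^{3/p}$ is finite. Suppose that $\chi(I)\le\eps^p\le1$, and put $\eta=\chi(s,t)^{1/p}\le\eps$. Since $\int_s^tg\le\eta^p\le\eta^2$,
\begin{equation}\label{eq:y}
|\delta y_{st}-f_k(y_s)Z^k_{st}|\le(C+\eps N)\eta^2,\qquad|\delta y_{st}|\le(C+\eps N)\eta.
\end{equation}
By \eqref{eq:chen},
\[
\delta y^\natural_{s\theta t}=\big[f_k(y_\theta)-f_k(y_s)-f_{lk}(y_s)Z^l_{s\theta}\big]Z^k_{\theta t}+\big[f_{lk}(y_\theta)-f_{lk}(y_s)\big]\ZZ^{lk}_{\theta t}.
\]
In the first bracket, replace $y_\theta$ by $y_s+f_l(y_s)Z^l_{s\theta}$. By \eqref{eq:y} on $[s,\theta]$, this changes the bracket by at most $C(1+\eps N)\eta^2$. What is left is a Taylor remainder of size at most $C\eta^2$. The second bracket is at most $C(1+\eps N)\eta$, again by \eqref{eq:y}. Thus $|\delta y^\natural_{s\theta t}|\le C(1+\eps N)\eta^3$, and Lemma \ref{lem:bisect} gives $N\le C(1+\eps N)$, with $C$ independent of $\eps$. Fix $\eps$ with $C\eps\le1/2$ and set $\chi_0=\eps^p$. Then $N\le2C$, and \eqref{eq:y} proves the lemma.
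\end{proof}

\section{Classical solutions for a smooth driver}\label{app:classical}

The following lemma is proved exactly as for the deterministic Euler equations \cite[Chapter 3]{MB02}. Its constants depend on $\dot z$, and it is used only qualitatively.

\begin{lemma}\label{lem:classical}
Let $\xi$ be smooth, let $z$ be smooth on a compact interval $I$, and let $R>0$. There is $h>0$ with the following property. For every $s\in I$ and every $v\in\mathring C^\infty_\sigma$ with $|v|_{H^{m_*}}\le R$, there is a classical solution on $I\cap[s-h,s+h]$ with $u_s=v$.
\end{lemma}

\begin{proof}
Put $\Phi_t(u)=-B(u)+\dot z_t^kA_ku$. For every integer $j\ge1$ there is a constant $c_j$, depending on $\xi$ and $z$, such that
\[
|(\Phi_t(u),u)_{H^j}|\le c_j(1+|\nabla u|_{L^\infty})|u|_{H^j}^2,\qquad u\in\mathring C^\infty_\sigma,\quad t\in I.
\]
Indeed, $P$ may be dropped from the inner product. The terms $((u+\dot z^k\xi_k)\cdot\nabla\partial^\alpha u,\partial^\alpha u)_{L^2}$ vanish by incompressibility, and Leibniz's rule and \eqref{eq:moser} bound the others.

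Consider the finite-dimensional equation $\dot u=\Pi_\lambda\Phi_t(u)$ with $u_s=\Pi_\lambda v$, posed in $\Pi_\lambda\mathring C^\infty_\sigma$. Since $\Pi_\lambda$ is self-adjoint in $H^j$, its solution satisfies
\[
\Big|\frac{\rmd}{\rmd t}|u|_{H^j}^2\Big|\le2c_j(1+|\nabla u|_{L^\infty})|u|_{H^j}^2.
\]
Taking $j=m_*$ bounds $|u|_{H^{m_*}}$, and hence $|\nabla u|_{L^\infty}$, on $I\cap[s-h,s+h]$ for some $h>0$ independent of $\lambda$, $s$ and $v$. On this interval, Gronwall's inequality and the equation bound $u$ and $\dot u$ in every $H^j$, uniformly in $\lambda$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\lambda\to\infty$ in every $H^j$, uniformly in time. The limit solves the equation and is therefore also smooth in time.
\end{proof}

\end{document}
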